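# Compact hyperbolic Coxeter d-polytopes have at least 2d − 5 facets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof that a compact hyperbolic Coxeter $d$-polytope has at least $2d-5$ facets, with strict inequality when $d=9$ or $10$. This implies all six of Burcroff's dimension bounds for polytopes with few facets and improves five of them. The only classifications used are Coxeter's and Lannér's lists of diagrams.

## 1. Introduction

Let $D(k)$ be the largest $d$ for which there is a compact Coxeter polytope in $\mathbb H^d$ with $d+k$ facets.

**Known results.** Vinberg [V1] proved $D(k)\le 29$ for all $k$. The values $D(1),\dots,D(4)=4,5,8,7$ come from work of Lannér [L], Kaplinskaya [Ka], Esselmann [E1, E2] and Felikson–Tumarkin [FT].

Burcroff's paper [Bur] has two main results. One is a computer enumeration of the 348 and 51 polytopes with $k=4$ in dimensions 4 and 5. This was obtained independently by Ma and Zheng [MZ], and Mcleod [M] has since treated dimension 6. The other is the dimension theorem in the first row of the following table.

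| $k$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| Bound on $D(k)$ in [Bur] | 9 | 12 | 15 | 18 | 22 | 26 |
| Bound proved here | 9 | 11 | 12 | 13 | 14 | 15 |

Burcroff's proof of the dimension theorem uses:

- the classifications for $k\le3$ [L, Ka, E1, E2, T], and for $k=4$, $d\ge7$ [FT];
- her enumerations in dimensions 4 and 5, and a partial computer search in dimension 6;
- the classification of Coxeter cubes [JT];
- results of Borcherds and Allcock on faces.

A recent computer-assisted preprint of Kolpakov [Ko] gives $d\le17$ for all compact Coxeter polytopes, which improves the first row for $k\ge8$. Burcroff also reports an unpublished, "fairly involved" proof of $D(5)\le8$ by Felikson and Tumarkin. We do not recover that bound.

**What is new.**

> **Theorem.** Let $P\subset\mathbb H^d$ be a compact Coxeter polytope with $d+k$ facets. Then $d\le k+5$. If $d=k+5$, then either $(d,k)=(8,3)$ or $k\ge6$.

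Thus $D(5)\le 9$ and $D(k)\le k+5$ for all $k$, which gives the second row of the table. Esselmann's bound $D(3)\le8$ is also a special case. Bugaenko's 8-polytope with 11 facets [Bug] shows that the constant 5 cannot be lowered. Apart from Lannér's list, the proof uses none of the inputs above.

**Scope.** This paper gives a simpler proof of the dimension theorem of [Bur], in a stronger form. It does not reprove the enumeration of the 348 and 51 polytopes, for which I have no simpler proof.

**Idea.** The $d$ edges leaving a vertex end on the $k$ facets that miss the vertex. If $d-k$ is large, several facets receive more than one edge. Two such facets produce a product of simplices unless a further facet cuts between them, and the Lorentzian signature almost always forbids the product. So the facets saved grow linearly in the number of such facets, while the facets forced grow quadratically.

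Passing to a face and counting neighbours of its diagram is the method of [FT] and [Bur]. Lemma 1 is a form of Vinberg's local determinant formula [V1]. Excluding products of simplices by signature goes back to Esselmann [E2].

## 2. Tools

Identify $P$ with the set $\Sigma\subset\mathbb R^{d,1}$ of its outward unit normals, called *nodes*. Two distinct nodes are *joined* if they are not orthogonal. The edge has *label* $m\ge 3$ if their product is $-\cos(\pi/m)$. Otherwise the product is less than $-1$ and the edge is *dashed*.

Subsets of $\Sigma$ are regarded as induced subdiagrams. We write $X+t$ and $X-s$ for adding and removing a node. A *neighbour* of $X$ is a node outside $X$ joined to a node of $X$. A subset is *elliptic* if its Gram matrix is positive definite. A *Lannér diagram* is a minimal non-elliptic subset. Put
$$\delta(\Sigma)=d-k .$$
We allow the point ($d=k=0$) and segments ($d=k=1$) as polytopes.

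We use four standard facts.

**(F1)** [V2] A set $X$ of facets has a common point if and only if it is elliptic. It then defines a face of codimension $|X|$, so $P$ is simple. The maximal elliptic subsets have $d$ nodes, and we call them *vertices*.

**(F2)** [V2] $\Sigma$ has no parabolic subdiagram, so the span of any non-elliptic subset contains a timelike vector. In particular, two non-elliptic subsets are never orthogonal.

**(F3)** [C] An elliptic diagram is a forest with components of types $A_\ell$, $B_\ell$, $D_\ell$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, $I_2(m)$. In particular:

- a component has at most one label $\ge4$, and if it has one, it is a path;
- the middle edge of a four-node path has label 3, unless that path is $F_4$;
- degrees are at most 3, and the branches at a node of degree 3 have sizes $(1,1,\ell)$ or $(1,2,\ell)$.

**(F4)** [L] A Lannér diagram containing no label $\ge5$ and no $F_4$ is either a dashed edge, or a cycle of length 3 or 4 with at least one label 4. We call these cycles *Lannér cycles*, and those of length 4 *squares*.

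### Blocks

A *block* is a maximal connected elliptic subset whose type is $I_2(m)$ with $m\ge5$, $H_3$, $H_4$ or $F_4$. By (F3), every connected elliptic set containing a label $\ge5$ lies in a block, and every subset of type $H_4$ or $F_4$ is a block.

For a block $X$, let $N(X)$ be its set of neighbours, and let $X^\perp$ be the set of nodes orthogonal to it. For $t\notin X$, maximality shows that $X+t$ is elliptic exactly when $t\in X^\perp$. So the face defined by $X$ is a compact Coxeter polytope with diagram $X^\perp$ and dimension $d-|X|$. Counting its facets gives
$$k(X^\perp)=k-|N(X)|,\qquad \delta(\Sigma)=\delta(X^\perp)+|X|-|N(X)|. \tag{1}$$

### Heights

Suppose $X$ is elliptic and $X+p$ is not. By (F2), the projection $\bar p$ of $p$ to the orthogonal complement of the span of $X$ is timelike. Put
$$h(p,X)=-\langle\bar p,\bar p\rangle=a^{T}G^{-1}a-1>0,$$
where $G$ is the Gram matrix of $X$ and $a=(-\langle p,x\rangle)_{x\in X}$.

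**Lemma 1.** *Let $X+p$ and $X'+p'$ be two disjoint such sets, with no edge between them except possibly $pp'$. Then $\langle p,p'\rangle^2\ge h(p,X)\,h(p',X')$.*

*Proof.* We have $\langle\bar p,\bar p'\rangle=\langle p,p'\rangle$. Apply the reverse Cauchy–Schwarz inequality for timelike vectors. ∎

**Lemma 2.**

*(a) We have $h(p,X)>0.32$ if $X$ has type $I_2(m)$ with $m\ge5$; $h(p,X)>0.8$ for type $H_3$; and $h(p,X)\ge1$ for types $H_4$ and $F_4$.*

*(b) If $L$ is a Lannér cycle and $p\in L$, then $h(p,L-p)>0.45$. If $L-p$ contains a label 4, then $h(p,L-p)>0.7$.*

*Proof.* (a) Write $G=I-A$, where $A$ has non-negative entries. Since $G^{-1}=\sum_j A^j$, the matrix $G^{-1}$ has non-negative entries, and $h$ is monotone in $A$ and $a$. Each entry of $a$ is $0$, $\frac12$, or at least $\frac1{\sqrt2}$.

For $I_2(m)$,
$$h=\frac{a_1^2+a_2^2+2a_1a_2\cos(\pi/m)}{\sin^2(\pi/m)}-1 .$$
The minimal cases with $h>0$ are $(m;a)=(7;\frac12,0)$, $(5;\frac1{\sqrt2},0)$ and $(5;\frac12,\frac12)$. They give $0.327\ldots$, $0.447\ldots$ and $1.618\ldots$.

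For the other types, the diagonal of $G^{-1}$, rounded down, is
$$H_3:\ (7.85,\ 10.47,\ 3.61),\qquad H_4:\ (54,\ 82,\ 37,\ 10),\qquad F_4:\ (4,\ 12,\ 12,\ 4).$$
If $p$ is attached by a single edge of label 3 at a node with entry $3.61$ or $4$, then $h\le0$, which is excluded. In every other case the diagonal terms alone give the stated bound.

(b) Let $\sigma$ be the sum of the nodes of the path $L-p$. Projecting $p$ onto $\sigma$ gives $h+1\ge\langle p,\sigma\rangle^2/\langle\sigma,\sigma\rangle$.

If $L-p$ contains a label 4, then $\langle\sigma,\sigma\rangle\le2-\sqrt2$ and $|\langle p,\sigma\rangle|\ge1$, so $h\ge1/\sqrt2$. Otherwise $\langle\sigma,\sigma\rangle=1$ and $|\langle p,\sigma\rangle|\ge(1+\sqrt2)/2$, so $h>0.45$. ∎

### Edges and polygons at a vertex

Fix a vertex $S$. For $s\in S$, the edge of $P$ defined by $S-s$ has exactly one other endpoint. So there is a unique $t\notin S$ with $S-s+t$ elliptic. We say that $t$ *serves* $s$. Let $S_t$ be the set of nodes served by $t$. Then
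$$\delta(\Sigma)=\sum_{t\notin S}(|S_t|-1). \tag{2}$$
Call $t$ *busy* if $|S_t|\ge2$.

The set $S+t$ is not elliptic, and $S_t+t$ is the intersection of all Lannér diagrams in it. In particular, if $t$ serves $s$, then $t$ is joined to the component of $S$ containing $s$.

**Lemma 3.** *Let $s\in S_t$ and $s'\in S_{t'}$ lie in different components of $S$, with $t\ne t'$. Put $R=S-s-s'$. Then one of the following holds.*

1. *$R+t+t'$ is elliptic. We say that the pair $(s,s')$ **closes**.*
2. *$R+t+w$ is elliptic for some $w\notin S+t+t'$. We call $w$ a **separator** of $t,t'$.*

*In the second case, $S-s+w$ and $S-s'+w$ are not elliptic, and $w$ is joined to the components of both $s$ and $s'$.*

*Proof.* The polygon defined by $R$ has consecutive sides $t',s,s',t$. The next side is either $t'$ or a new side $w$. Such a $w$ serves neither $s$ nor $s'$, so the two stated sets are not elliptic.

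If $w$ were orthogonal to the component $X$ of $s$, then $S-s'+w$ would be the orthogonal union of $X$ and a subset of $R+w$, hence elliptic. The same argument applies to $s'$. ∎

Call $t,t'$ *independent* if every pair in $S_t\times S_{t'}$ closes. In that case,

$$S+t+t'-y-y'\ \text{ is elliptic for all } y\in S_t+t,\ \ y'\in S_{t'}+t'. \tag{3}$$

## 3. Polytopes without blocks

**Proposition 4.** *Suppose $\Sigma$ has no block. Then $S_t+t$ is a Lannér cycle for every vertex $S$ and every busy $t$. Moreover, $\delta(\Sigma)\le2$.*

*Proof.* Fact (F4) applies to all Lannér diagrams in $\Sigma$. Let $t$ be busy. Two different Lannér diagrams in $S+t$ would share at least three nodes. They would therefore be squares meeting in the three-node path $S_t+t$. Deleting the middle node of this path from $S+t$ would leave an elliptic set containing a cycle. So $S+t$ contains only one Lannér diagram, namely $S_t+t$.

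Now choose $S$ with as many labels 4 as possible. Let $t_1,\dots,t_q$ be the busy nodes, and put $A_i=S_{t_i}$ and $L_i=A_i+t_i$.

*Step 1: the paths $A_i$ lie in different components of $S$.*

Some node of $A_i$ lies on an edge of $S$ with label 4. Otherwise $L_i$ has an edge $t_ix$ with label 4, and for $s\in A_i-x$ the vertex $S-s+t_i$ has more labels 4 than $S$.

So the component $X_i$ containing $A_i$ has type $B_\ell$. Write it as a path $b_1,\dots,b_\ell$ with label 4 on $b_1b_2$. The subpath $A_i$ has at least two nodes and meets $\{b_1,b_2\}$, so it contains $b_2$. The $A_i$ are disjoint, so the $X_i$ are distinct.

*Step 2: each pair $t_i,t_j$ has a separator.*

Otherwise they are independent. By (F2) there is an edge $pp'$ with $p\in L_i$ and $p'\in L_j$. A second such edge would create a cycle omitting a node of $L_i$ and a node of $L_j$, contrary to (3).

By (3), every path $x,p,p',x'$ with $x\in L_i$ and $x'\in L_j$ is elliptic. So $pp'$ has label 3, and $p,p'$ do not both lie on labels 4 of their cycles. Lemmas 1 and 2(b) give $\frac14>0.7\cdot0.45$, which is false.

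*Step 3: a separator $w$ of $t_i,t_j$ serves no node, and it determines $\{i,j\}$.*

By (F4), a Lannér diagram in $S+w$ stays connected when $w$ is removed, so it meets only one component of $S$. By Lemma 3, the components $X$ with $X+w$ non-elliptic are therefore exactly $X_i$ and $X_j$. Both claims follow.

*Step 4: if $L_i$ and $L_j$ are squares, then $t_i,t_j$ have at least two separators.*

We have $A_i=\{b_1,b_2,b_3\}$. Indeed, if $A_i=\{b_2,b_3,b_4\}$, then $b_2$ is a branch node carrying a label 4 in the vertex $S-b_4+t_i$.

Thus $t_i$ is joined to $b_1$ and $b_3$. It is not joined to $X_j$, since otherwise the vertex $S-b_3+t_i$ would have two labels 4 in one component. Likewise $t_j$ is not joined to $X_i$. Lemmas 1 and 2(b) now give $\langle t_i,t_j\rangle^2>0.49$.

If a pair $(s,s')\in A_i\times A_j$ closed, then $t_it_j$ would be the middle edge of an elliptic four-node path, and so would have label 3. Hence no pair closes.

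Suppose there is only one separator $w$. Then $X_i-s+t_i+w$ is elliptic for every $s\in A_i$. So a Lannér diagram in $X_i+w$ contains $A_i$, and it must be the square $A_i+w$. But then $b_1,t_i,b_3,w$ is a cycle in the elliptic set $X_i-b_2+t_i+w$, a contradiction.

Finally, let $c$ of the $q$ cycles be squares. By (2) and Steps 2–4,
$$\delta(\Sigma)\le q+c-\binom q2-\binom c2\le2. \qquad ∎$$

## 4. Two blocks with four nodes

**Lemma 5.** *If $d>8$, then any two orthogonal four-node blocks $X,X'$ have at least two common neighbours.*

*Proof.* Let $S$ be any vertex containing $X\cup X'$. Let $t$ serve $s\in X$, and let $t'$ serve $s'\in X'$. Then $t\in N(X)$. Since $X'+t$ is elliptic, $t$ is orthogonal to $X'$. The symmetric statements hold for $t'$.

Lemmas 1 and 2(a) give $|\langle t,t'\rangle|\ge1$, so $(s,s')$ does not close. By Lemma 3, $S-s-s'+w$ is elliptic for some common neighbour $w$ of $X$ and $X'$.

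Suppose $w$ is the only common neighbour, so that it works for all $S,s,s'$. The nodes orthogonal to $X\cup X'$ form the diagram of a polytope of dimension $d-8>0$, which is not elliptic. Neither is $X+w$, so by (F2) one of these nodes, $y$, is joined to $w$.

Choose $S$ to contain $y$. A connected graph with at least two nodes has at least two non-cut nodes. So we can choose $s,s'$ with $X-s+w$ and $X'-s'+w$ connected. In the elliptic set
$$(X-s)\cup(X'-s')\cup\{w,y\},$$
the node $w$ then has either degree at least 4, or three branches of sizes $3,3,1$. Both contradict (F3). ∎

## 5. Proof of the theorem

Put $\Sigma_1=\Sigma$. As long as $\Sigma_i$ has a block, choose a block $X_i$ of $\Sigma_i$ **with the largest number of neighbours in $\Sigma_i$**. Let $N_i$ be that set of neighbours, and let $\Sigma_{i+1}=\Sigma_i\cap X_i^\perp$. The process ends with a diagram $\Sigma_{r+1}$ without blocks, possibly empty.

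Define the *gains*
$$g_i=|X_i|-|N_i|\quad(i\le r),\qquad g_{r+1}=\delta(\Sigma_{r+1}).$$
By (1), $\delta(\Sigma)=\sum_i g_i$. By Proposition 4, $g_{r+1}\le2$.

Call an index $i$, and its block if $i\le r$, *positive* if $g_i>0$. Let $q_i$ be the number of positive indices greater than $i$.

Fix a vertex $S$ containing $X_1\cup\dots\cup X_r$. Each $S\cap\Sigma_i$ is a vertex of the face $\Sigma_i$, and its nodes have the same servers there as in $\Sigma$. The nodes of $X_i$ are served by nodes of $N_i$, and these serve nothing outside $X_i$. So for each positive $i$ we can choose a busy node $t_i\in\Sigma_i$ as follows.

- If $i\le r$, then $t_i\in N_i$ and $S_{t_i}\subset X_i$, by the pigeonhole principle.
- If $i=r+1$, then $S_{t_i}+t_i$ is a Lannér cycle in $\Sigma_{r+1}$, by (2) and Proposition 4.

These nodes are distinct and lie outside $S$, so $k(\Sigma_{i+1})\ge q_i$.

**Lemma 6.** *Let $i\le r$ be positive.*

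*(a) If $|X_i|\ge3$, then $|N_i|\ge q_i+1$. If moreover $|N_i|=q_i+1\le k(\Sigma_{i+1})$, then each later positive block is joined to exactly one node of $N_i$.*

*(b) If $|X_i|=2$, then each later positive block $X_j$ has two nodes, and $t_it_j$ is an edge with label 3.*

*Proof.* Work in $\Sigma_i$, and write $X,N,t$ for $X_i,N_i,t_i$.

*Case 1: some $u\in N$ lies in a block $X'$.*

The set $E$ of nodes orthogonal to $X+u$ is elliptic by (F2). Hence $X\cup E$ is elliptic. Since $X'^\perp\subset X\cup E\cup(N-u)$, deleting at most $|N|-1$ nodes makes $X'^\perp$ elliptic. By (F1), $k(X'^\perp)\le|N|-1$. By (1) and the choice of $X$,
$$q_i\le k(\Sigma_{i+1})\le k(X'^\perp)\le|N|-1 .$$
This proves the first claim of (a), and shows that the hypothesis of the second does not hold. In (b) we have $|N|=1$, so $q_i=0$ and there is nothing to prove.

*Case 2: no node of $N$ lies in a block.*

Then for $i<l\le r$:

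$$\text{if } u\in N \text{ and } X_l+u \text{ is elliptic, then } u \text{ is orthogonal to } X_l. \tag{4}$$

Indeed, otherwise $X_l+u$ would lie in a block. In particular, $t$ is orthogonal to all later blocks.

Let $j>i$ be positive, and suppose that $t,t_j$ are independent. Put $M=X_j+t_j$ if $j\le r$, and let $M$ be the Lannér cycle $S_{t_j}+t_j$ if $j=r+1$. The set $M$ is non-elliptic and orthogonal to $X$. By (F2), $t$ is joined to some $p\in M$.

This $p$ is unique. For $j\le r$ it must be $t_j$. For $j=r+1$, a second such node would create a cycle through $t$ omitting a node of $M$, contrary to (3).

Choose $x\in X$ joined to $t$, and $x'\in M$ joined to $p$. Since $t$ and $t_j$ are busy, the path $x,t,p,x'$ omits a node of $S_t+t$ and a node of $S_{t_j}+t_j$. It is therefore elliptic by (3). It is not $F_4$, because $t$ lies in no block. So $tp$ has label 3, and Lemma 1 gives
$$h(t,X)\,h(p,M-p)\le\tfrac14<0.8\cdot0.32 .$$
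By Lemma 2, this forces $|X|=2$, and also $|X_j|=2$ if $j\le r$.

By Lemma 3, any separator of $t,t_j$ lies in $N-t$. If $|X|=2$, then $N=\{t\}$. So $t,t_j$ are independent, and (b) follows.

If $|X|\ge3$, then $t,t_j$ are never independent. So each positive $j>i$ gives a separator $w_j\in N-t$. If $j\le r$, then $w_j$ is joined to $X_j$. For every later block $X_l$ with $l\ne j$, the set $X_l+w_j$ is elliptic, so $w_j$ is orthogonal to $X_l$ by (4).

The $w_j$ are therefore distinct, and $|N|\ge q_i+1$. If equality holds, then $N$ consists of $t$ and the $w_j$, which gives the second claim of (a). ∎

By Lemma 6(a), a positive block with at least three nodes satisfies
$$g_i\le3-q_i,\quad\text{with equality only if } |X_i|=4 \text{ and } |N_i|=q_i+1. \tag{5}$$

Assume from now on that $\delta(\Sigma)\ge5$.

**No positive block has two nodes.** Suppose one does. By Lemma 6(b), such blocks come after all other positive blocks. There are at most two of them, since three would give a triangle with all labels 3, which is parabolic. Each has gain 1.

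Together with the index $r+1$, if it is positive, they account for the last one, two or three positive indices. The total gain of these indices is at most $1$, $3$ or $4$, respectively. By (5), the earlier positive indices contribute at most $2+1$, $1$ or $0$, respectively. In each case $\delta(\Sigma)\le4$, a contradiction.

By (5) and $g_{r+1}\le2$, there are now at most three positive indices. Their gains, read from the last, are at most $3,2,1$. Only a four-node block can attain its bound. Since $\delta(\Sigma)\ge5$, there are at least two positive indices.

**Three positive indices $i<j<l$ are impossible.** Here $g_i=1$, so $|X_i|=4$ and $|N_i|=3$. Also $g_j+g_l\ge4$, so $g_j=2$ or $g_l=3$. Hence there is a later positive block $X'$ with four nodes.

We have $k(\Sigma_{i+1})\ge|N_j|+1\ge3$. By Lemma 6(a), $X_i$ and $X'$ have exactly one common neighbour in $\Sigma_i$. The third positive index contributes further nodes to $S\cap\Sigma_i$, so $\Sigma_i$ has dimension greater than 8. This contradicts Lemma 5.

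**Two positive indices $i<j$.** Then $g_i=2$, $g_j=3$, and all other gains are zero. So $\delta(\Sigma)=5$, which proves $d\le k+5$.

It remains to examine this equality case. Both $X_i$ and $X_j$ have four nodes, and $|N_i|=2$. The node $t_i\in N_i$ is not joined to $X_j$, because $X_j+t_i$ is elliptic. So the two blocks have at most one common neighbour in $\Sigma_i$. By Lemma 5, $\Sigma_i$ has dimension 8. Since $\delta(\Sigma_i)=5$, we get $k(\Sigma_i)=3$.

If $i=1$, then $(d,k)=(8,3)$.

If $i>1$, apply Lemma 5 in $\Sigma_{i-1}$. There the block $X_i$ has at least three neighbours: two in common with $X_j$, and $t_i$. By the choice of $X_{i-1}$, we have $|N_{i-1}|\ge3$. Hence
$$k\ge|N_{i-1}|+k(\Sigma_i)\ge6 .$$
This completes the proof of the theorem. ∎

## References

[Bug] V. O. Bugaenko, *Arithmetic crystallographic groups generated by reflections, and reflective hyperbolic lattices*, Adv. Soviet Math. 8 (1992), 33–55.

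[Bur] A. Burcroff, *Near classification of compact hyperbolic Coxeter d-polytopes with d+4 facets and related dimension bounds*, European J. Combin. (2024); arXiv:2201.03437.

[C] H. S. M. Coxeter, *Discrete groups generated by reflections*, Ann. of Math. 35 (1934), 588–621.

[E1] F. Esselmann, *Über kompakte hyperbolische Coxeter-Polytope mit wenigen Facetten*, Universität Bielefeld, SFB 343, Preprint 94-087.

[E2] F. Esselmann, *The classification of compact hyperbolic Coxeter d-polytopes with d+2 facets*, Comment. Math. Helv. 71 (1996), 229–242.

[FT] A. Felikson and P. Tumarkin, *On compact hyperbolic Coxeter d-polytopes with d+4 facets*, Trans. Moscow Math. Soc. 69 (2008); arXiv:math/0510238.

[JT] M. Jacquemet and S. Tschantz, *All hyperbolic Coxeter n-cubes*, J. Combin. Theory Ser. A 158 (2018).

[Ka] I. M. Kaplinskaya, *Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces*, Math. Notes 15 (1974).

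[Ko] A. Kolpakov, *Linear programming certificates for dimension bounds of hyperbolic Coxeter polytopes*, arXiv:2611.31913.

[L] F. Lannér, *On complexes with transitive groups of automorphisms*, Comm. Sém. Math. Univ. Lund 11 (1950).

[MZ] J. Ma and F. Zheng, *Compact hyperbolic Coxeter four-dimensional polytopes with eight facets*, arXiv:2201.00154; *Compact hyperbolic Coxeter five-dimensional polytopes with nine facets*, arXiv:2203.16049.

[M] J. Mcleod, *Compact hyperbolic Coxeter six-dimensional polytopes with ten facets*, arXiv:2608.02894.

[T] P. Tumarkin, *Compact hyperbolic Coxeter n-polytopes with n+3 facets*, Electron. J. Combin. 14 (2007), R69.

[V1] E. B. Vinberg, *The absence of crystallographic groups of reflections in Lobachevsky spaces of large dimension*, Trudy Moskov. Mat. Obshch. 47 (1984), 68–102.

[V2] E. B. Vinberg, *Hyperbolic reflection groups*, Russian Math. Surveys 40 (1985), 31–75.
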